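# Complete Mixing in the Adiabatic Limit for Systems with a Dense Set of Avoided Crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the adiabatic limit of an $N$-level system driven by $d\ge2$ incommensurate modes. For almost every smooth pulse, with respect to a class of Gaussian measures, no Floquet state is followed. Instead the propagator, as a function of the initial phases of the field, becomes Haar distributed on $SU(N)$. The system therefore ends in the infinite temperature state, and its transition probabilities obey a universal law. The field may be arbitrarily strong: Floquet states are required at one instant only, for example when the field is switched on. It follows that the adiabatic theorem also fails for Baire generic pulses. This proves, for multi-mode driving, the absence of an adiabatic limit that Hone, Ketzmerick and Kohn predicted for dense Floquet spectra.

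## 1 Introduction

The control of atoms and molecules by long laser pulses relies on a simple rule: the system stays in the instantaneous Floquet state that is connected to its initial state. Consider $N\ge2$ levels in a field of $d$ modes with frequencies $\omega\in\mathbb R^d$. After removing a scalar, the Hamiltonian is a smooth function $H(s,\theta)$ on $[0,1]\times\mathbb T^d$ with values in the space $\mathfrak h$ of traceless Hermitian matrices. Here $\mathbb T=\mathbb R/2\pi\mathbb Z$, with normalized measure. A pulse of duration $1/\varepsilon$ and initial phases $\theta$ generates the evolution
$$
i\varepsilon\,\partial_sU=H(s,\theta+s\omega/\varepsilon)\,U,\qquad U|_{s=0}=1 .\tag{1}
$$
We write $U_\varepsilon(\theta)\in SU(N)$ for its value at $s=1$. On $L^2(\mathbb T^d,\mathbb C^N)$, equation (1) becomes an ordinary adiabatic problem for the Floquet Hamiltonian
$$
K(s)=-i\omega\cdot\partial_\theta+H(s,\theta).\tag{2}
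$$
Its propagator $U_K$ over $[0,1]$ is given by $(U_K\Psi)(\theta+\omega/\varepsilon)=U_\varepsilon(\theta)\Psi(\theta)$.

The eigenvalues of $K(s)$ come in ladders $\lambda_a(s)+k\cdot\omega$, $k\in\mathbb Z^d$, so one branch can meet infinitely many others. Joye, Monti, Guérin and Jauslin [JMGJ] proved an adiabatic theorem with error bounds for infinitely many crossings, assuming that the eigenprojector stays smooth. They also observed that true crossings are exceptional. Typically the crossings are avoided, with gaps that tend to zero, and for $d\ge2$ they are dense in $s$.

The purpose of this paper is to find the adiabatic limit in that typical situation. We show that for almost every pulse
$$
\lim_{\varepsilon\to0}\int_{\mathbb T^d}f(U_\varepsilon(\theta))\,g(\theta)\,d\theta=\int_{SU(N)}f\,dU\int_{\mathbb T^d}g\,d\theta
\qquad\text{for all } f\in C(SU(N)),\ g\in L^1(\mathbb T^d),\tag{3}
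$$
where $dU$ is Haar measure. The pulse is fixed in (3), and there is no average over its shape or its duration.

The mechanism is as follows. For each $\varepsilon$, the gaps somewhat smaller than $\sqrt\varepsilon$ are traversed almost diabatically, and each rotates the state by a small angle. There are so many of them that these rotations add up to a diffusion on $SU(N)$. The larger gaps cannot undo this diffusion, and we never need to describe their effect.

## 2 Mixing Theorem

### 2.1 Context

The adiabatic theorem of Born–Fock and Kato [BF, Ka] has been extended to cases without a gap in [AE], and to certain dense point spectra in [AHS]. These results, like [JMGJ], need a spectral projector that depends regularly on time.

Hone, Ketzmerick and Kohn [HKK] argued that a dense set of avoided crossings destroys the adiabatic limit. They considered one mode and infinitely many levels, and they state that their arguments are in general not proofs. The same breakdown is discussed in [WBD]. Spreading by repeated Landau–Zener transitions, and the equalization of populations by a noisy crossing, are old ideas in physics [Wi, Kay]. For the Anderson model, De Roeck, Elgart and Fraas [DEF] prove hybridization of eigenvectors at all scales in one dimension, together with a local adiabatic theorem. We know of no earlier theorem that identifies the limit $\varepsilon\to0$ for a typical dense Floquet spectrum.

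At frozen $s$, (1) is a quasi-periodic linear system, studied for instance in [BJL, El, Kr]. Eliasson's generic unique ergodicity [El] concerns the long time behaviour of that frozen system, which is a different limit. From this theory we borrow the elimination of non-resonant terms, in a form due to Hou and You [HY]. It is reproved in the Appendix.

### 2.2 One crossing

Let $e_{ab}$ be the matrix units. On an interval $I=[s_-,s_+]$ consider
$$
i\varepsilon u'=\Big(\Lambda(s)+\sum_{a\ne b}z_{ab}(s)\,e^{ik_{ab}\cdot(\theta+s\omega/\varepsilon)}e_{ab}\Big)u,\qquad u(s_-)=1,\tag{4}
$$
where $\Lambda=\operatorname{diag}(\lambda_a)$ is real, $z_{ba}=\bar z_{ab}$ and $k_{ba}=-k_{ab}$. Put $\delta_{ab}=\lambda_a-\lambda_b+k_{ab}\cdot\omega$. Each pair of levels crosses at most once under the following assumptions, but different pairs may cross simultaneously.

**Lemma 2.1.** *Let $\varepsilon^{1/10}\le h\le1$, $|I|\le C_0h$, $\|\Lambda\|_{C^2}\le C_0$ and $|\lambda_a'-\lambda_b'|\ge1/C_0$ for $a\ne b$. Assume $|z_{ab}|+h|z_{ab}'|\le\beta\sqrt\varepsilon$, with $\beta|\log\varepsilon|\le1$. Then, for small $\varepsilon$,*
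$$
u(s_+)=D\Big(1-i\sum_{a\ne b}x_{ab}\,e^{ik_{ab}\cdot\theta}e_{ab}+O(\beta^2|\log\varepsilon|)\Big),\tag{5}
$$
*where the diagonal unitary $D$ and the numbers $x_{ab}=\bar x_{ba}=O(\beta)$ do not depend on $\theta$. If $\delta_{ab}$ vanishes at a point $s_{ab}$ at distance at least $h/C_0$ from $s_\pm$, then*
$$
|x_{ab}|\ge c\,|z_{ab}(s_{ab})|/\sqrt\varepsilon-C\beta\varepsilon^{1/10}.\tag{6}
$$
*The constants depend only on $C_0$ and $N$.*

**Proof:** Let $D(s)=\exp(-i\varepsilon^{-1}\int_{s_-}^s\Lambda)$ and $\tilde u=D(s)^{-1}u$. Then
$$
i\tilde u'=\sum_{a\neq b} f_{ab}\,e^{ik_{ab}\cdot\theta}e_{ab}\,\tilde u,\qquad f_{ab}=\varepsilon^{-1}z_{ab}\,e^{i\varphi_{ab}/\varepsilon},\qquad\varphi_{ab}'=\delta_{ab}.
$$
Set $x_{ab}=\int_If_{ab}$, and let $s_{ab}$ minimize $|\delta_{ab}|$ on $I$. Define $y_{ab}(s)$ as $\int_{s_-}^sf_{ab}$ for $s<s_{ab}$, and as $-\int_s^{s_+}f_{ab}$ for $s>s_{ab}$. The function $\delta_{ab}$ is monotone and $|\delta_{ab}(s)|\ge|s-s_{ab}|/C_0$. Van der Corput's first and second derivative estimates therefore give
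$$
|y_{ab}(s)|\le C\beta\,\big(1+|s-s_{ab}|/\sqrt\varepsilon\big)^{-1}.
$$
Since $\|\tilde u'\|\le C\beta/\sqrt\varepsilon$, we have $\int_I|y_{ab}|\,\|\tilde u'\|\le C\beta^2|\log\varepsilon|$. Integration by parts on both sides of $s_{ab}$ shows first that $\tilde u=1+O(\beta)$ on $I$, and then that
$$
\tilde u(s_+)=1-i\sum x_{ab}\,e^{ik_{ab}\cdot\theta}e_{ab}\,\tilde u(s_{ab})+O(\beta^2|\log\varepsilon|).
$$
This proves (5).

For (6), the region $|s-s_{ab}|>\varepsilon^{2/5}$ contributes $O(\beta\varepsilon^{1/10})$ to $x_{ab}$. In its complement, freezing $z_{ab}$ and replacing $\varphi_{ab}$ by its quadratic Taylor polynomial cost the same amount. What remains is a Fresnel integral, of modulus $|z_{ab}(s_{ab})|\sqrt{2\pi/(\varepsilon|\delta'_{ab}(s_{ab})|)}+O(\beta\varepsilon^{1/10})$. $\Box$

### 2.3 Dense set of crossings

We write $F_k(s)$ for the Fourier coefficients in $\theta$ of a matrix function $F$, and $F_{ab,k}$ for their entries.

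**Hypotheses:**

*H0)* We have $d\ge2$, and $|k\cdot\omega|\ge c|k|^{1-d}\log^{-\nu}(2+|k|)$ for all $k\ne0$ and some $c,\nu>0$.

*H1)* The functions $\phi,\tilde\phi$ are nondecreasing on $[0,\infty)$ and vanish at $0$. The function $\phi$ is convex, $\phi'(u)\to\infty$ and $\phi'(u)\le C\sqrt{1+u}$. Moreover $\tilde\phi(u)/u\to\infty$, and $\tilde\phi(Cu)/\phi(u)\to0$ for every $C$. We put $w(x)=e^{-\phi(\log_+x)}$, $\tilde w(x)=e^{-\tilde\phi(\log_+x)}$ and
$$
W(s,\theta)=\sum_{j\in\mathbb Z,\,k\in\mathbb Z^d}\tilde w(|j|)\,w(|k|)\,\xi_{j,k}\,e^{i(js+k\cdot\theta)}=\sum_k w(|k|)\,\hat W_k(s)\,e^{ik\cdot\theta}.\tag{7}
$$
Here the $\xi_{j,k}$ are the Fourier coefficients of $\mathfrak h$-valued white noise on $\mathbb T^{1+d}$. They are standard Gaussian traceless matrices, independent apart from $\xi_{-j,-k}=\xi_{j,k}^*$.

*H2)* The Hamiltonian is $H=V+E(s)W$. The real envelope $E$ and the $\mathfrak h$-valued function $V$ are smooth and deterministic, and $\|V_k\|_{C^2}\le Cw(|k|)$.

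We call $s_0\in[0,1]$ a *regular time* of $H$ if there is a smooth unitary $B_0(\theta)$, with columns $\psi_a$, such that $B_0^*K(s_0)B_0=-i\omega\cdot\partial_\theta+\operatorname{diag}(\lambda_a)$ with constants $\lambda_a$, and

*R1)* $|\lambda_a-\lambda_b+k\cdot\omega|\ge c(1+|k|)^{-\tau}$ for $a\ne b$, all $k$, and some $c,\tau>0$;

*R2)* the slopes $\langle\psi_a,\partial_sH(s_0)\psi_a\rangle_{L^2}$ are pairwise distinct.

**Comments:**

*1)* Almost every $\omega$ satisfies H0 with $\nu=2$, by the Borel–Cantelli lemma.

*2)* The field $W$ is almost surely $C^\infty$. An admissible choice is $\phi=u^{3/2}$, $\tilde\phi=u^{5/4}$, and then H2 allows every analytic $V$.

*3)* Every smooth $V$ satisfies H2 for suitable weights. Indeed, let $\|V_k\|_{C^2}\le C_j|k|^{-j}$ for all $j\ge0$, with $C_j\ge e^{j^2}$, and put $\Phi(u)=\sup_j(ju-\log C_j)$. Take $\phi'=\min(\Phi',\sqrt{1+u})$ and $\tilde\phi(u)=u\,(\phi(\sqrt u)/\sqrt u)^{1/2}$.

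*4)* Regularity says that non-resonant Floquet states exist at one instant and that their quasi-energies move at different speeds. Section 3 shows that the switching-on time of a pulse is regular.

**Theorem 2.1.** *Assume H0–H2. Almost surely, the following holds: if $H$ has a regular time at which $E$ does not vanish to infinite order, then (3) is true.*

**Remarks:**

*1)* No smallness of $V$ or $E$ is required, and $E$ may also be arbitrarily small. The proof applies to the evolution over any fixed subinterval that contains the regular time.

*2)* The condition $d\ge2$ is necessary. For $d=1$ and quasi-energies that do not cross, the usual adiabatic theorem holds.

*3)* The typical waveforms considered here are smooth and contain all harmonics. We prove nothing about a waveform with exactly finitely many harmonics, or about time dependent frequencies. Neither do we treat the particle in a box of [HKK].

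**Proof:** The proof has seven steps, and uses four lemmas from the Appendix.

**Step 1: Scales and conditioning.** Let $T$ be a large power of $2$ and $T\le1/\varepsilon\le2T$. Define $L$ by
$$
\sqrt T\,w(L)=L^{-1/10}.
$$
By H1 we have $L\to\infty$, $L=T^{o(1)}$, $\log T\le C\log^{3/2}L$, and
$$
w(y)\le w(x)(x/y)^{10d}\ \ (L\le x\le y),\qquad w(L^3)\le T^{-3/2},\qquad w(L\log^CL)=L^{-o(1)}w(L).\tag{8}
$$
We set
$$
h=L^{-4d},\qquad\alpha=L^{-1/10}\log L,\qquad\mu=T^{-3/4},\qquad n=\lceil\log^2L\rceil,\qquad m=n^7 .
$$
For functions on an interval of $s$ we use the submultiplicative norms
$$
|f|_r=\sum_{j=0}^2\frac{r^j}{j!}\sup|f^{(j)}|,\qquad\|F\|_{\sigma,r}=\sum_{a,b,k}e^{\sigma|k|}\,|F_{ab,k}|_r .
$$
The symbols $F^{\le L}$ and $F^{>L}$ denote the parts of $F$ with $|k|\le L$ and $|k|>L$.

Let $H^\flat$ be a Hermitian trigonometric polynomial in $\theta$ of degree at most $L$, and let $\Gamma\ge1$ be an integer. A *$\Gamma$-frame* for $H^\flat$ consists of an interval $J$ of length $L^{-1/100}$ on which $|E|\ge L^{-1/100}$, a real diagonal $\Lambda(s)$ and a unitary $B(s,\theta)$, such that on $J$
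$$
\begin{gathered}
\|\Lambda\|_{C^2}\le\Gamma,\qquad|\lambda_a'-\lambda_b'|\ge1/\Gamma\ \ (a\neq b),\qquad\|B\|_{1/L,1}+\|\partial_\theta B\|_{1/L,1}\le\Gamma,\\
B^*(-i\omega\cdot\partial_\theta+H^\flat)B=-i\omega\cdot\partial_\theta+\Lambda+F^\flat,\qquad\|F^\flat\|_{1/L,1}<h^3 .
\end{gathered}\tag{9}
$$
Having a $\Gamma$-frame is an open condition on $H^\flat$.

Call the intervals $Q=[jh,(j+1)h]\subset[0,1]$ *grid intervals*. Let $\chi_Q$ be the bump $\exp(-1/(x(1-x)))$ rescaled to $Q$. By Lemma A.3, after enlarging the probability space,
$$
W^{\le L}=W'+\Xi,\qquad\Xi=\mu\sum_Q\chi_Q(s)\,G_Q(\theta).\tag{10}
$$
Here $W'$, $W^{>L}$ and the $G_Q$ are independent. Each $G_Q$ is a standard Gaussian vector in the space $\mathcal V_L\subset L^2$ of $\mathfrak h$-valued trigonometric polynomials of degree at most $L$. We put $H^\flat=V^{\le L}+EW'$.

Let $\mathcal E$ be the event that $\|\hat W_k\|_{C^2}\le\log|k|$ for all $|k|>L$ and $\|G_Q\|_{L^2}\le L^d$ for all $Q$. Gaussian tail bounds give $\mathbb P(\mathcal E^c)\le1/L$. On $\mathcal E$, by (8),
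$$
|H_k|_1\le Cw(L)\log L\,(L/|k|)^{9d}\ \ (|k|>L),\qquad\|H^{>L^3}\|_{0,1}\le\varepsilon,\qquad\|E\,\Xi\|_{1/L,1}\le T^{-3/4+o(1)}.\tag{11}
$$

Fix a nontrivial irreducible unitary representation $\pi$ of $SU(N)$, two unit vectors $u_0,u_1$ in its space, and $p_0\in\mathbb Z^d$. Put
$$
Y_\varepsilon=\int e^{ip_0\cdot\theta}\,\langle u_1,\pi(U_\varepsilon(\theta))u_0\rangle\,d\theta .
$$
We claim that, for every value of $W'$ for which $H^\flat$ has a $\Gamma$-frame,
$$
\mathbb P\Big(|Y_\varepsilon|>n^{-1/4}\text{ for some }1/\varepsilon\in[T,2T]\cap T^{-2}\mathbb Z\ \Big|\ W'\Big)\le CL^{-1/100}.\tag{12}
$$

This claim implies the theorem. Since $\log L\ge c\log^{2/3}T$, the bounds $L^{-1/100}$ are summable over dyadic $T$. We apply the Borel–Cantelli lemma to $\mathcal E^c$, and to the event that $H^\flat$ has a $\Gamma$-frame and the event in (12) occurs. We do so for all $\Gamma$, $\pi$, $p_0$ and all $u_0,u_1$ in a basis.

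If $H$ has a regular time as in the theorem, then (11) and Lemma A.2 give a $\Gamma$-frame for all large $T$, with one fixed $\Gamma$. Hence $Y_\varepsilon\to0$ along the nets in (12). By (1), the derivative of $U_\varepsilon$ with respect to $1/\varepsilon$ is $O(T\|H\|_{C^1})$, so $Y_\varepsilon\to0$ without restriction. The Peter–Weyl theorem and the density of trigonometric polynomials in $L^1$ then give (3).

It remains to prove (12). We fix $W'$ and a frame. From now on, constants depend only on $\Gamma$, $\pi$ and the data in H0–H2.

**Step 2: Location of the crossings.** A *mode* is a triple $(a,b,k)\ne(a,a,0)$ with $|k|\le L^4$. Its detuning is $\delta_{ab,k}=\lambda_a-\lambda_b+k\cdot\omega$. We call it *resonant* on $I\subset J$ if $|\delta_{ab,k}|<h$ somewhere on $I$.

By H0, modes with $a=b$ are never resonant. A mode with $a\ne b$ satisfies $|\delta_{ab,k}|<h$ on an interval of length at most $2\Gamma h$. For fixed $a,b$ and $2\le R\le L^4$, H0 separates the numbers $k\cdot\omega$ and gives
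$$
\#\{k:\ |k|\le R,\ (a,b,k)\text{ resonant on }I\}\le1+C(|I|+h)R^{d-1}\log^\nu L.\tag{13}
$$
A *cell* is an interval of length at most $10N^2\Gamma h$. By (13), each pair $(a,b)$ has at most one resonant mode on a cell.

Put $L_1=L\log^2L$, and cut $J$ into *blocks* of length $\ell=L_1^{1-d}\log^{-\nu-1}L$, discarding the remainder. A block is *clean* if no mode with $|k|\le L_1$ is resonant on it. By (13) applied to $J$, only a fraction $O(1/\log L)$ of the blocks fail to be clean. So there are at least $L^{9/10}$ clean blocks.

Divide each clean block into $N(N-1)m$ equal parts, and assign $m$ parts to each ordered pair $a\ne b$. The function $\lambda_b-\lambda_a$ maps the middle third of a part onto an interval of length at least $c\ell/m$. By Lemma A.4, this middle third contains a zero $s_*$ of some $\delta_{ab,k}$ with
$$
L_1<|k|\le L\log^CL,
$$
where the lower bound holds because the block is clean. We choose one such *target* $(a,b,k,s_*)$ in each part. The $m$ vectors $k$ that belong to one pair and one block are distinct, since $\delta_{ab,k}$ is strictly monotone.

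Consider the cell of maximal length centred at $s_*$. At most $2N^2\Gamma$ of its grid intervals carry a resonant mode. Each half of the cell thus contains a grid interval with no resonant mode. We choose one on each side and call these two intervals *selected*. The interval $M$ between them is a cell, and $s_*$ is at distance at least $h/(2\Gamma)$ from its ends. All these choices depend on $W'$ only.

**Step 3: Strength of the crossings.** Let $\zeta_{ab,k}=(B^*H^{>L}B)_{ab,k}$. The weight $(1+|k|/L)^{9d}$ is submultiplicative and bounded by $Ce^{|k|/L}$. So (9) and (11) give, on $\mathcal E$,
$$
\sqrt T\,|\zeta_{ab,k}|_1\le C\alpha\,(1+|k|/L)^{-9d}.\tag{14}
$$
Call a clean block *good* if all its targets satisfy
$$
\sqrt T\,|\zeta_{ab,k}(s_*)|\ge L^{-1/8}.\tag{15}
$$

To estimate the probability of (15), let $\psi_a$ be the columns of $B(s_*,\cdot)$ and put $\gamma=\psi_b\psi_a^*$. Then
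$$
\zeta_{ab,k}(s_*)=\sum_{|q|>L}\operatorname{tr}\big(H_q(s_*)\,\gamma_{k-q}\big).
$$
The matrix $\gamma$ is traceless. In Hilbert–Schmidt norm, $\sum_p\|\gamma_p\|^2=1$ and $\sum_pe^{|p|/L}\|\gamma_p\|\le C$. Hence $\|\gamma_p\|\ge c$ for some $p$, and this $p$ satisfies $|p|\le CL$.

Put $q=k-p$, so that $L<|q|\le L\log^CL$ and $\|\gamma_{k+q}\|=o(1)$. Condition on all $\hat W_{q'}$ with $q'\ne\pm q$. Then $\operatorname{Re}\zeta_{ab,k}(s_*)$ equals a constant plus
$$
E(s_*)\,w(|q|)\operatorname{Re}\operatorname{tr}\big(\hat W_q(s_*)(\gamma_p+\gamma_{k+q}^*)\big).
$$
By (8), this is a Gaussian of standard deviation at least $T^{-1/2}L^{-11/100-o(1)}$. So (15) fails with probability at most $L^{-3/200+o(1)}$.

A block has only $O(m)$ targets, so it fails to be good with probability at most $L^{-1/100}$. By Markov's inequality, at least half of the clean blocks are good, except with probability $2L^{-1/100}$.

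We now also fix $W^{>L}$ and the $G_Q$ of the unselected intervals. We assume that they obey the bounds defining $\mathcal E$, and that at least half of the clean blocks are good. The only remaining randomness lies in the selected $G_Q$, and $\mathbb E$ denotes the average over these.

**Step 4: Evolution inside a clean block.** For $I=[s_-,s_+]\subset J$, let $U(I,\theta)$ be the propagator of (1) over $I$, and let
$$
\hat U(I,\theta)=B(s_+,\theta+s_+\omega/\varepsilon)^*\,U(I,\theta)\,B(s_-,\theta+s_-\omega/\varepsilon).
$$
These matrices multiply when intervals are concatenated. Let $H^\circ$ and $\Xi^\circ$ be obtained from $H$ and $\Xi$ by setting the selected $G_Q$ to zero. Outside the selected intervals, $H=H^\circ$.

Let $I$ be a cell in a clean block. In the frame $B$, the Floquet Hamiltonian of $H^\circ$ is $-i\omega\cdot\partial_\theta+\Lambda+F^\flat+F^\sharp+O(\varepsilon)$. The remainder is a multiplication operator, and by (11)
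$$
F^\sharp=B^*\big(H^{>L}-H^{>L^3}+E\,\Xi^\circ\big)B,\qquad\|F^\sharp\|_{L^{-3},h}\le L^{2d}w(L)\le h^3 .
$$
Apply Lemma A.1 to $F^\flat+F^\sharp$, with $\sigma=L^{-3}$, removing all modes that are not resonant on $I$. We obtain a new frame $B_I=Be^Y$ with $B_I-B=O(h^2)$ and $\partial_sB_I=O(1)$. The new perturbation $Z$ has norm $O(h^3)$ and consists of three parts:

- a diagonal part $Z^{\rm d}(s)$, independent of $\theta$, with $\|Z^{\rm d}\|_{C^2}=O(h)$;
- at most one resonant term $z_{ab}(s)e^{ik\cdot\theta}e_{ab}$ for each pair, with $|k|>L_1$;
- the harmonics $|k|>L^4$, whose total size is at most $e^{-L}\le\varepsilon$.

To compute $z_{ab}$, apply the same lemma to $F^\flat$ alone, with $\sigma=1/L$. The resulting resonant coefficients are at most $e^{-L_1/L}\le\varepsilon$. By the Lipschitz estimate in the lemma, adding $F^\sharp$ changes them by $F^\sharp_{ab,k}+O(h^2L^{2d}w(L))$. Together with (11), this gives
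$$
\sqrt T\,|z_{ab}-\zeta_{ab,k}|_h\le Ch^{3/2}.\tag{16}
$$

In the moving frame $B_I(s,\theta+s\omega/\varepsilon)$, the evolution generated by $H^\circ$ is therefore (4), with $\Lambda+Z^{\rm d}$ in place of $\Lambda$. The generator has an additional error $O(\varepsilon)$, which includes the term $-i\varepsilon B_I^*\partial_sB_I$. If $I$ does not overlap a selected interval, $\hat U(I,\theta)$ is thus given by (5) up to $O(h)$. By (14) and (16), we may take
$$
\beta=\beta_I=C\alpha\sum_{\text{resonant on }I}(1+|k|/L)^{-9d}+Ch^{3/2}.
$$

We draw two conclusions. First, let $I$ be any subinterval of a clean block that does not overlap a selected interval. Cut it into at most $1+\ell/h$ cells of length at most $h$, all but one of length exactly $h$. Each mode is resonant on a bounded number of them. By (13), at most $C2^{j(d-1)}$ modes with $|k|\le2^jL$ are resonant on the block. So the $\beta$'s add up to $O(\alpha)$, and the errors $O(h)$ add up to $O(\ell)$. Hence
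$$
\hat U(I,\theta)=D_I+O(\alpha),\tag{17}
$$
with $D_I$ diagonal, unitary and independent of $\theta$.

Second, let $M$ be the cell of a target $(a,b,k,s_*)$ in a good block. The term $Z^{\rm d}$ moves the zero of the detuning by $O(h^3)$ only. So (5), (6), (15) and (16) give
$$
\hat U(M,\theta)=D_Me^{-iX(\theta)}+O(L^{-1/5+o(1)}),\qquad X(\theta)=\sum_{a'\ne b'}x_{a'b'}e^{ik_{a'b'}\cdot\theta}e_{a'b'},\tag{18}
$$
where $X=O(\alpha)$, $k_{ab}=k$ and $|x_{ab}|\ge cL^{-1/8}$.

**Step 5: Random phases.** Let $Q$ be a selected interval. No mode is resonant on $Q$, so in the frame $B_Q$ of Step 4 the Floquet Hamiltonian of $H$ is
$$
-i\omega\cdot\partial_\theta+\Lambda+Z^{\rm d}+F_Q+O(\varepsilon),\qquad F_Q=\mu E\chi_Q\,B_Q^*G_QB_Q .
$$
Except with probability $e^{-L}$, we have $\|G_Q\|_{L^2}\le L^d$, and then $\|F_Q\|_{L^{-3},h}\le T^{-3/4+o(1)}$. Apply Lemma A.1 once more, with $\Lambda+Z^{\rm d}$ in place of $\Lambda$. It replaces $F_Q$ by the diagonal part $F_Q^{\rm d}$ of its mean, up to $O(T^{-3/2+o(1)})$. Therefore
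$$
\hat U(Q,\theta)=D_Qe^{-i\Phi_Q}+O(h),\qquad\Phi_Q=\varepsilon^{-1}\int_QF_Q^{\rm d}\,ds.\tag{19}
$$
The diagonal unitary $D_Q$ depends neither on $\theta$ nor on $G_Q$. The traceless diagonal matrix $\Phi_Q$ is linear in $G_Q$ and independent of $\theta$.

For a real traceless diagonal $\Delta$ of unit norm,
$$
\operatorname{tr}(\Delta\Phi_Q)=\frac\mu\varepsilon\Big\langle G_Q,\int_QE\chi_Q\,B_Q\Delta B_Q^*\,ds\Big\rangle_{L^2}.
$$
By (9), for all $s\in Q$ the function $B_Q\Delta B_Q^*$ is within $O(1/L)$ of one fixed unit vector of $\mathcal V_L$. Also $E$ has constant sign on $J$. Hence
$$
\operatorname{Var}\operatorname{tr}(\Delta\Phi_Q)\ge c\,(T\mu hL^{-1/100})^2=T^{1/2-o(1)}.\tag{20}
$$

Extend $\pi$ to a unitary representation of $U(N)$. For $\boldsymbol\theta=(\theta_1,\dots,\theta_{2n})$ and a unitary function $A(\theta)$, write
$$
\varrho(A)=\bigotimes_{i\le n}\pi(A(\theta_i))\otimes\bigotimes_{i>n}\overline{\pi(A(\theta_i))}.
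$$
This map is multiplicative, and $\|\varrho(A)-\varrho(A')\|\le Cn\sup_\theta\|A-A'\|$.

The constant diagonal unitaries decompose the tensor product into weight spaces, and constant scalars act trivially. Let $P$ project on the space of weight zero, so that $\varrho(D)P=P$ for every constant diagonal unitary $D$. Nonzero weights lie in a fixed lattice. Thus (20) shows that $\mathbb E\,\varrho(e^{-i\Phi_Q})=P+O(e^{-T^{1/3}})$, and (19) gives
$$
\mathbb E\,\varrho(\hat U(Q))=P+O(nh).\tag{21}
$$

**Step 6: Contraction in a good block.** Fix a good block $\mathcal B$. Say that two indices $i\ne i'$ are *linked* if, for some pair $(a,b)$, its target vectors $k_1,\dots,k_m$ in $\mathcal B$ satisfy
$$
\Big|\frac1m\sum_{j=1}^me^{ik_j\cdot(\theta_i-\theta_{i'})}\Big|>n^{-2}.
$$
We show that if some index $i$ is linked to no other, then
$$
\|\mathbb E\,\varrho(\hat U(\mathcal B))\|\le1-cL^{-1/4}.\tag{22}
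$$

The selected $G_Q$ are independent. By (21), up to outer unitary factors and an error $O(mnh)$, the expectation is the ordered product of the operators $P\varrho(\hat U(I))P$. Here $I$ runs through the $O(m)$ intervals between consecutive selected intervals, and these include all the target cells.

Apply this product to a unit vector $v=Pv$. By (17), each factor equals $P+O(n\alpha)$. So every intermediate vector is within $O(mn\alpha)$ of $v$.

Let $\varrho_i$ denote the complexified Lie algebra action on the $i$-th tensor factor. The $e_{ab}$ with $a\ne b$ generate $\mathfrak{sl}_N$, and $\pi$ has no invariant vector. Hence $\|\varrho_i(e_{ab})v\|\ge c$ for some $a\ne b$. For the target vectors $k_j$ of this pair, put
$$
A_j=\sum_{i'=1}^{2n}e^{ik_j\cdot\theta_{i'}}\varrho_{i'}(e_{ab}),\qquad\|A_j\|\le Cn .
$$
Since $i$ is linked to no other index,
$$
\frac1m\sum_je^{-ik_j\cdot\theta_i}A_j=\varrho_i(e_{ab})+O(1/n).
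$$
So $\|A_jv\|\ge c/2$ for some $j$. Let $M$ be the cell of that target, and let $v'=Pv'$ be the intermediate vector on entering $M$. As $mn^2\alpha\to0$, we have $\|A_jv'\|\ge c/3$.

Now expand (18) to first order in the representation $\varrho$. The error is $O(L^{-1/5+o(1)})$. Different pairs $(a',b')$ send $v'$ into different nonzero weight spaces. Therefore
$$
\|(1-P)\varrho(\hat U(M))v'\|\ge|x_{ab}|\,\|A_jv'\|-L^{-1/5+o(1)}\ge cL^{-1/8}.
$$
The next projection $P$ lowers the squared norm by $cL^{-1/4}$, and no other factor increases it. This proves (22).

**Step 7: Moments.** By Parseval's identity and Chebyshev's inequality, two given indices are linked on a set of $\boldsymbol\theta$ of measure at most $N^2n^4/m=N^2n^{-3}$.

If no index is isolated, the graph of links contains a forest with $n$ edges. The differences $\theta_i-\theta_{i'}$ along the edges of a forest are independent and uniformly distributed. There are at most $(2n^2)^n$ such forests. So, for a given good block, (22) holds outside a set of $\boldsymbol\theta$ of measure $(2N^2/n)^n$. By Markov's inequality, it holds for at least half of the good blocks outside a set of measure $2(2N^2/n)^n$.

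The full evolution $U_\varepsilon$ is a product of evolutions over the clean blocks and over the intervals between them. The former depend on disjoint sets of selected $G_Q$, and the latter on none. All factors are unitary, so for the remaining $\boldsymbol\theta$
$$
\|\mathbb E\,\varrho(U_\varepsilon)\|\le(1-cL^{-1/4})^{L^{9/10}/4}\le e^{-\sqrt L}.
$$
Consequently
$$
\mathbb E|Y_\varepsilon|^{2n}\le\int\|\mathbb E\,\varrho(U_\varepsilon)\|\,d\boldsymbol\theta\le(C/n)^n,\qquad\mathbb P(|Y_\varepsilon|>n^{-1/4})\le(C/\sqrt n)^n\le T^{-4}.
$$
The net in (12) has at most $T^3+1$ points. Adding the probabilities discarded in Steps 1 and 3 proves (12). $\Box$

## 3 Application

We first spell out the physical content of (3).

**Proposition 3.1.** *Suppose that (3) holds. Let $u,v\in\mathbb C^N$ be unit vectors, and let the initial phases have any probability density $g$. As $\varepsilon\to0$:*

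*i) the final density matrix $\int U_\varepsilon uu^*U_\varepsilon^*\,g\,d\theta$ tends to $N^{-1}\mathbf 1$;*

*ii) the law of the transition probability $|\langle v,U_\varepsilon(\theta)u\rangle|^2$ tends to $(N-1)(1-x)^{N-2}dx$ on $[0,1]$;*

*iii) the Floquet propagator $U_K$ tends weakly to zero;*

*iv) for almost every $\theta$, every element of $SU(N)$ is a limit point of $U_\varepsilon(\theta)$.*

*If (3) holds along a sequence $\varepsilon_j\to0$, so do these conclusions.*

**Proof:** Statements i) and ii) are the corresponding Haar integrals. For iii), test $U_K$ on vectors $e^{ik\cdot\theta}u$, on which translations act by a phase, and use $\int U\,dU=0$.

If iv) failed, there would be an open set $O$, a number $\varepsilon_0>0$ and a set $S$ of positive measure such that $U_\varepsilon(\theta)\notin O$ for all $\theta\in S$ and $\varepsilon<\varepsilon_0$. This contradicts (3) with $g=1_S$ and a nonzero $f\ge0$ supported in $O$. $\Box$

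An adiabatic theorem would give $|\langle\Psi_1,U_K\Psi_0\rangle|\to1$ for suitable unit vectors. By iii), this fails for every choice of $\Psi_0$ and $\Psi_1$. By iv), transition probabilities have no limit even when the phases are fixed.

We now verify the hypothesis of Theorem 2.1 for pulses.

**Proposition 3.2.** *Let $d\ge2$, and let $H_0\in\mathfrak h$ have simple spectrum. For almost every $\omega$ the following holds.*

*i) Assume H1 and H2, with $V(0,\cdot)=H_0$ and $E(0)=0\ne E'(0)$. Then (3) holds almost surely. The same is true if $E$ has a zero of higher finite order at $0$ and $V$ satisfies R2 there.*

*ii) Let $\mathcal P$ be the space of smooth pulses with $H(0,\cdot)=H(1,\cdot)=H_0$, in the $C^\infty$ topology. For a residual set of $H\in\mathcal P$, (3) holds along some sequence $\varepsilon_j\to0$. In particular, these pulses have no adiabatic limit.*

**Proof:** At $s=0$ we take for $B_0$ a constant matrix that diagonalizes $H_0$. For almost every $\omega$, H0 and R1 hold by the Borel–Cantelli lemma.

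If $E'(0)\ne0$, the difference of two slopes is a constant plus $E'(0)\langle W(0,\cdot),\psi_a\psi_a^*-\psi_b\psi_b^*\rangle_{L^2}$. This is a nondegenerate Gaussian, so R2 holds almost surely. If $E'(0)=0$, the slopes are those of $V$. Theorem 2.1 gives i).

For ii), choose dense sequences $f_i\in C(SU(N))$ and $g_i\in L^1$. Let $\mathcal O_j$ be the set of $H\in\mathcal P$ with the following property: for some $\varepsilon<1/j$, the integral on the left of (3) is within less than $1/j$ of the right side for all $f_i,g_{i'}$ with $i,i'\le j$. This set is open.

Given $V\in\mathcal P$, choose weights as in Comment 3. By i), almost surely $V+\kappa\sin(\pi s)W\in\mathcal O_j$ for all $\kappa=1,\frac12,\frac13,\dots$. So $\mathcal O_j$ is dense, and $\bigcap_j\mathcal O_j$ is the required residual set. $\Box$

## 4 Examples

**A two-level atom in a bichromatic pulse.** Take $\phi=u^{3/2}$, $\tilde\phi=u^{5/4}$ and
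$$
H=\tfrac12\Delta(s)\sigma_z+\sin(\pi s)\big[(A_1\cos\theta_1+A_2\cos\theta_2)\sigma_x+\kappa W(s,\theta)\big],
$$
with $\Delta$ smooth and $\Delta(0)\ne0$. The amplitudes $A_1,A_2$ are arbitrary, and $\kappa\ne0$ measures a smooth distortion of the waveform, as small as we like. Adiabatic following would leave the atom in one of its two bare states. By Propositions 3.1 and 3.2, for almost every $\omega$ and almost every distortion, the final excitation probability is asymptotically uniform on $[0,1]$.

**One mode and infinitely many levels.** For $d=2$ we may regard $\theta_2$ as an internal coordinate. Then (2) is the Floquet Hamiltonian of a system on $L^2(\mathbb T,\mathbb C^N)$ driven by the single frequency $\omega_1$. Its free Hamiltonian $-i\omega_2\partial_{\theta_2}+H_0$ has discrete spectrum, though it is not bounded below. For the pulses of Proposition 3.2 i), statement iii) of Proposition 3.1 says that every state escapes from every finite set of Floquet levels.

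**Fields that are never switched off.** Let $N=d=2$. For almost every $\omega$, the conclusion of Proposition 3.2 ii) holds in the whole space $C^\infty([0,1]\times\mathbb T^2,\mathfrak h)$.

We use Krikorian's theorem [Kr]: for almost every rotation $x\mapsto x+\rho$ of $\mathbb T$, the maps $C(\cdot+\rho)A_0C(\cdot)^{-1}$, with $A_0\in SU(2)$ and $C\in C^\infty(\mathbb T,SU(2))$, are dense in $C^\infty(\mathbb T,SU(2))$.

We may assume $\omega_2>0$. Given $V$, let $\mathcal U(t,x)$ be the propagator of $V(0,(x,0)+t\omega)$. Put $t_0=2\pi/\omega_2$ and $\rho=t_0\omega_1$. By the theorem, there is a $C^\infty$-small $X:\mathbb T\to\mathfrak h$ such that
$$
\mathcal U(t_0,x)e^{-iX(x)}=C(x+\rho)\,e^{-it_0\Lambda}\,C(x)^{-1},
$$
with $\Lambda$ real, diagonal and traceless. Let $\vartheta(t)$ be smooth, equal to $0$ near $0$ and to $1$ near $t_0$. Adding $\vartheta'\,\mathcal UX\mathcal U^*$ to $V$ is a small smooth perturbation on $\mathbb T^2$. It changes the frozen propagator into $\mathcal Ue^{-i\vartheta X}$. The formula
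$$
B_0((x,0)+t\omega)=\mathcal U(t,x)\,e^{-i\vartheta(t)X(x)}\,C(x)\,e^{it\Lambda},\qquad0\le t\le t_0,
$$
then defines a smooth function on $\mathbb T^2$ that conjugates $K(0)$ to $-i\omega\cdot\partial_\theta+\Lambda$. A further small perturbation $B_0\Lambda'B_0^*$, with $\Lambda'$ diagonal, ensures R1. The proof of Proposition 3.2 now applies with $E(s)=\kappa s$.

## A Appendix

This appendix contains the four auxiliary results used in Section 2.3, with the notation introduced there. Put $K_0=-i\omega\cdot\partial_\theta+\Lambda(s)$. The first lemma is a version, with a parameter, of the elimination lemma of [HY].

**Lemma A.1.** *Let $\|\Lambda\|_{C^2}\le2\Gamma$ on an interval $I$. Let $\Pi$ project on a set of modes that is invariant under $(a,b,k)\mapsto(b,a,-k)$ and on which $|\delta_{ab,k}|\ge h/2$ throughout $I$. Write $\|\cdot\|=\|\cdot\|_{\sigma,h}$, with $\sigma\ge0$. For Hermitian $F$ with $\|F\|\le\eta\le ch$, there is an anti-Hermitian $Y$ such that*
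$$
e^{-Y}(K_0+F)e^Y=K_0+Z,\qquad Z=(1-\Pi)\big(F+R(F)\big),\qquad\|Y\|\le C\|F\|/h .
$$
*Moreover $R(0)=0$, and $\|R(F)-R(F')\|\le C\eta h^{-1}\|F-F'\|$ for two such $F,F'$. The constants do not depend on $\sigma$. The functions $Y$ and $Z$ are the same for all $\sigma$ for which the hypothesis holds.*

**Proof:** For Hermitian $X=\Pi X$, define $Y_{ab,k}=X_{ab,k}/\delta_{ab,k}$. Then $Y$ is anti-Hermitian and $[K_0,Y]=X$. Since $|1/\delta_{ab,k}|_h\le C/h$, we have $\|Y\|\le C\|X\|/h$. Furthermore
$$
e^{-Y}(K_0+F)e^Y=K_0+X+F+\mathcal R(X,F),
$$
$$
\mathcal R(X,F)=\int_0^1(e^{-tY}Xe^{tY}-X)\,dt+e^{-Y}Fe^Y-F .
$$
On the set $\|X\|\le2\eta$, $\|F\|\le\eta$, the exponential series shows that $\mathcal R$ is Lipschitz with constant $C\eta/h$. It is Hermitian, and it vanishes at $X=0$.

Hence $X\mapsto-\Pi(F+\mathcal R(X,F))$ is a contraction. Its fixed point $X(F)$ is Lipschitz in $F$, with $X(0)=0$. Take $R(F)=\mathcal R(X(F),F)$. The iteration started at $X=0$ does not involve $\sigma$, which gives the last assertion. $\Box$

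**Lemma A.2.** *Assume H0. Let $H$ be smooth, with a regular time $s_0$ at which $E$ does not vanish to infinite order. There is a $\Gamma$ such that, for all large $T$, every $H^\flat$ with $\|H^\flat-H^{\le L}\|_{0,1}\le T^{-1/2}$ has a $\Gamma$-frame.*

**Proof:** Put $x=s-s_0$. For each $j\ge0$ we construct a smooth unitary $B^{(j)}$ and a real diagonal polynomial $\Lambda^{(j)}(s)$ such that
$$
B^{(j)*}K(s)B^{(j)}=-i\omega\cdot\partial_\theta+\Lambda^{(j)}+x^{j+1}F(s,\theta),
$$
with $F$ smooth. For $j=0$ take $B_0$. Given step $j$, let $\Lambda_{j+1}$ be the diagonal part of the mean of $F(s_0,\cdot)$. By H0 and R1, the equation
$$
[-i\omega\cdot\partial_\theta+\Lambda^{(0)},Y]=\Lambda_{j+1}-F(s_0,\cdot)
$$
has a smooth anti-Hermitian solution. Take $B^{(j+1)}=B^{(j)}e^{x^{j+1}Y}$ and $\Lambda^{(j+1)}=\Lambda^{(j)}+x^{j+1}\Lambda_{j+1}$. The entries of $\Lambda_1$ are the slopes in R2, so the derivatives of the entries of $\Lambda^{(j)}$ are separated near $s_0$ when $j\ge1$.

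Let $p\ge1$ bound the order of vanishing of $E$ at $s_0$, and put $\eta=L^{-1/(200p)}$. Choose $J\subset[0,1]\cap\{\eta\le|x|\le2\eta\}$ of length $L^{-1/100}$. Then $|E|\ge c\eta^p\ge L^{-1/100}$ on $J$. Fix $j$ so large that $\eta^{j-1}\le h^4$, and put $\Lambda=\Lambda^{(j)}$ and $\tilde B=(B^{(j)})^{\le L}$.

The functions
$$
S=\tilde B^*\tilde B-1,\qquad\tilde R=H^\flat\tilde B-i\omega\cdot\partial_\theta\tilde B-\tilde B\Lambda
$$
are trigonometric polynomials of degree at most $2L$. For such polynomials, the norms $\|\cdot\|_{\sigma,1}$ with $0\le\sigma\le2/L$ are uniformly equivalent. By smoothness, and since $T^{-1/2}=O(L^{-\infty})$, we have $S=O(L^{-\infty})$ and $\tilde R=O(h^4)$ in these norms on $J$. Also $\tilde B$, $\partial_\theta\tilde B$ and $H^\flat$ are bounded in them.

The matrix $B=\tilde B(1+S)^{-1/2}$ is unitary, and the binomial series gives $\|B-\tilde B\|_{2/L,1}=O(L^{-\infty})$. Hence $\|\partial_\theta(B-\tilde B)\|_{1/L,1}=O(L^{-\infty})$ as well. Thus $F^\flat=B^*(H^\flat B-i\omega\cdot\partial_\theta B-B\Lambda)$ is $O(h^4)$ in $\|\cdot\|_{1/L,1}$, and (9) follows. $\Box$

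**Lemma A.3.** *For large $T$, the field $W^{\le L}$ admits the decomposition (10).*

**Proof:** The bump $\chi_Q$ is of Gevrey class $2$, so its Fourier coefficients satisfy $|\hat\chi_Q(j)|\le Che^{-c\sqrt{h|j|}}$. Splitting the sum at $|j|=h^{-2}$ and using H1, we get
$$
\sum_j|\hat\chi_Q(j)|^2\,\tilde w(|j|)^{-2}\le C\,\tilde w(h^{-2})^{-2}=T^{o(1)}.
$$
Let $f_i$ run through the functions $\mu\chi_Qe$, with $e$ in an orthonormal basis of $\mathcal V_L$. There are $T^{o(1)}$ of them. In the Cameron–Martin space of $W^{\le L}$, each has squared norm at most $\mu^2w(L)^{-2}T^{o(1)}=T^{-1/2+o(1)}$.

So the finite rank operator $\mathcal S=\sum_if_i\langle f_i,\cdot\rangle$ on that space is at most $1$. Let $W'$ be $(1-\mathcal S)^{1/2}$ applied to a copy of $W^{\le L}$, and let $g_i$ be independent standard Gaussians, independent of $W'$. Then $W'+\sum_ig_if_i$ has the covariance, hence the law, of $W^{\le L}$. Sampling $(W',g_i)$ conditionally on this sum realizes (10) for the given $W$, for all dyadic $T$ at once. $\Box$

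**Lemma A.4.** *Assume H0. For large $R$ and $|x|\le R$, there is a $k\in\mathbb Z^d$ with $|k|\le CR\log^\nu R$ and $|k\cdot\omega-x|\le CR^{1-d}$.*

**Proof:** For small $c$, the symmetric convex body
$$
\mathcal C=\{y:\ |y|\le R,\ |y\cdot\omega|\le cR^{1-d}\log^{-\nu}R\}
$$
contains no nonzero integer point. Its volume is at least $c'\log^{-\nu}R$. By Minkowski's second theorem, $(C\log^\nu R)\,\mathcal C$ contains $d$ linearly independent integer vectors. So every translate of $(dC\log^\nu R)\,\mathcal C$ contains an integer point. Take the translate by $x\omega/|\omega|^2$. $\Box$
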